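# Lax sections and the universal properties of global homotopy theory

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Brink and Lenz [BL] assemble the point-set models of equivariant and global homotopy theory, for all compact Lie groups, into global ∞-categories $\mathcal S,\mathcal S_{gl},\mathrm{Sp},\mathrm{Sp}_{gl}$. Their main result consists of the following universal properties. The terms are recalled in §2.

**Theorem.** *Let $(I,\mathcal U,\mathcal R)$ be $(\mathrm{Glo},\mathcal S_{gl},\mathrm{Sp}_{gl})$ or $(\mathrm{Orb},\mathcal S,\mathrm{Sp})$.*

1. *$\mathcal U$ is $I$-presentable. For every $I$-cocomplete $\mathcal C$, evaluation at the point is an equivalence $\underline{\mathrm{Fun}}^I(\mathcal U,\mathcal C)\to\mathcal C$.*
2. *$\mathcal R$ is $I$-presentable and representation stable. For every representation stable $I$-cocomplete $\mathcal C$, evaluation at $\mathbb S$ is an equivalence $\underline{\mathrm{Fun}}^I(\mathcal R,\mathcal C)\to\mathcal C$.*
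3. *$(\mathcal R,\mathbb S)$ is an idempotent algebra among $I$-cocomplete global ∞-categories, and its modules are exactly the representation stable ones. The derived smash product is the unique $I$-presentably symmetric monoidal structure on $\mathcal R$ with unit $\mathbb S$. It makes $\mathcal R$ the initial representation stable commutative algebra.*

We give a short proof of this whole statement. The target $\mathcal C$ need not be presentable or locally small. We do not revisit the applications to Thom spectra in [BL].

**Previous results.** For finite groups, universal properties of this kind are due to Cnossen, Lenz and Linskens [CLL1, CLL2]. In that setting Linskens [Li] gave the formulation with representation spheres and showed that global spectra are a relative cocompletion of equivariant spectra.

For compact Lie groups, individual values of the four global ∞-categories were described by Elmendorf [El], Schwede [S2] and Körschgen [Kö], Gepner–Meier [GM], and Linskens–Nardin–Pol [LNP]. Gepner and Nikolaus announced a related stable statement, whose proof has a gap according to [BL]. The only proof of the Theorem known to me is that of [BL]; I could not search the literature.

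**What is new.** The two hard parts of [BL] are replaced by direct arguments.

* *Global spaces.* [BL] builds the comparison with presheaves from induction functors. This needs a Quillen equivalence of slice categories, a projection formula, a recognition theorem and a long full faithfulness argument (their §§2.3, 3.1, 3.2). We use the functor corepresented by the point, which is automatically global. It is an equivalence by one calculation with free actions on compact manifolds (Lemma 4.2).
* *Global spectra.* [BL] develops a theory of inverting objects, a $G$-global stable model structure, a second model by spectra in orthogonal spaces, and a comparison of the two models (their §§5.2, 5.3, 7.1–7.3). We need none of these. We extend a functor from equivariant to global spectra by an explicit formula (§7).

Viewing a global spectrum as a lax family of equivariant spectra is an idea from [LNP] and [Li], but we do not use their comparison theorems. Lemma 4.1 is the usual calculus of fractions argument; compare [Ci, §7.2] and [S3, Appendix A]. Our treatment of the two equivariant statements, and the device of checking mates on suspension spectra, follow the strategy of [BL]. We use the definitions of [BL] but none of its results.

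## 2. Definitions and quoted results

Groups are compact Lie groups, subgroups are closed, and homomorphisms are continuous. "Category" means ∞-category unless we speak of point-set models.

### Global categories

Let $\mathbb BG$ be the one-object topological groupoid of $G$, and let $N$ be the coherent nerve. The category $T=\mathrm{Glo}$ has the groups as objects and mapping spaces
$$T(K,G)=N\,\mathbf{Fun}(\mathbb BK,\mathbb BG)\simeq\coprod_{[\psi\colon K\to G]}BC(\psi).$$
Here $[\psi]$ runs over conjugacy classes and $C(\psi)$ is the centralizer of the image. The trivial group $e$ is terminal. The injective homomorphisms form a subcategory $\mathrm{Orb}$.

A *global category* is a functor $T^{op}\to\mathrm{CAT}$, extended by limits to $\mathrm{PSh}(T)$. A topological category $\mathbf C$ gives the global category $\mathbf C^\flat(G)=N\,\mathbf{Fun}(\mathbb BG,\mathbf C)$. In particular, $(\mathbb BG)^\flat=T(-,G)$.

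Let $I$ be $\mathrm{Glo}$ or $\mathrm{Orb}$. We use the following general theory from [MW1], [MW2, §2.6] and [CLL2, §§3–4]. It applies to $\mathrm{Orb}$ because this is the right class of a factorization system [LNP, 6.13].

**(P1)** A global category is *$I$-cocomplete* if and only if:

* its fibres are cocomplete and its restriction functors are cocontinuous;
* $\phi^*$ has a left adjoint $\phi_!$ for each $\phi\colon H\to G$ in $I$;
* for such $\phi$ and any $\psi\colon K\to G$, the mate $\phi'_!\psi'^*\to\psi^*\phi_!$ is invertible.

Here $\phi'\colon P\to K$ and $\psi'\colon P\to H$ are the projections of the pullback in $\mathrm{PSh}(T)$. The map $\phi'$ is the colimit of a diagram in $I_{/K}$, and $\phi'_!$ exists by the first two conditions. *$I$-presentable* means that the fibres are also presentable.

A global functor is *$I$-cocontinuous* if and only if it is fibrewise cocontinuous and commutes with $\phi_!$ for $\phi\in I$. A bifunctor is *$I$-bilinear* if and only if it is fibrewise cocontinuous in each variable and satisfies the projection formulas for $\phi\in I$.

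**(P2)** Put $\mathcal P(G)=\mathrm{PSh}(T_{/G})\simeq\mathrm{PSh}(T)_{/G}$, so that $\phi_!1$ is the presheaf represented by $\phi$. Let $\mathcal P_I(G)$ be generated under colimits by the $\phi_!1$ with $\phi\in I$. Then $\mathcal P_I$ is an $I$-presentable global subcategory, closed under $I$-colimits. For $I$-cocomplete $\mathcal C$, evaluation at $1$ gives $\underline{\mathrm{Fun}}^I(\mathcal P_I,\mathcal C)\simeq\mathcal C$, where $\underline{\mathrm{Fun}}^I$ is the global category of $I$-cocontinuous functors.

**(P3)** The $I$-cocomplete global categories and $I$-cocontinuous functors form a closed symmetric monoidal category $\mathbb V_I$. Its tensor product classifies $I$-bilinear functors, its unit is $\mathcal P_I$, and its internal hom is $\underline{\mathrm{Fun}}^I$. Colimits in functor categories $\underline{\mathrm{Fun}}(\mathcal K,\mathcal C)$ are pointwise.

### The models

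An *exhaustive sequence* for $K$ is a chain $V_0\subset V_1\subset\cdots$ of finite-dimensional faithful representations whose union is a complete $K$-universe. It is also exhaustive for every subgroup. After identifying universes, any two such sequences are cofinal in each other. For an orthogonal $K$-space $X$ put
$$\Phi_K(X)=\operatorname{hocolim}_n X(V_n)^K.$$

A map of orthogonal $G$-spaces is a *global equivalence* if $\Phi_K\psi^*$ inverts it for every $\psi\colon K\to G$. This is the telescope form of the definition [Ba, §3]. For orthogonal $G$-spectra one uses $\pi_*^K\psi^*$ instead.

The four global categories are fibrewise localizations of the construction $(-)^\flat$:

* $\mathcal S$: all $G$-spaces, at the equivariant equivalences;
* $\mathcal S_{gl}$: all orthogonal $G$-spaces, at the global equivalences;
* $\mathrm{Sp}$: cofibrant orthogonal $G$-spectra, at the equivariant equivalences;
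* $\mathrm{Sp}_{gl}$: all orthogonal $G$-spectra, at the global equivalences.

We use these classical facts of equivariant homotopy theory [El; MM, Ch. III; DHLPS, Ch. 1; S1, §3.1].

**(E1)** $\mathcal S(G)$ is presentable and generated under colimits by the orbits. The orbit $G/H$ corepresents the cocontinuous functor $(-)^H$.

**(E2)** Orthogonal $G$-spectra form a cofibrantly generated monoidal model category. The symmetric monoidal functor $\Sigma^\infty_+$ and all restriction functors, of spaces and of spectra, are left Quillen. The category $\mathrm{Sp}(G)$ is stable and compactly generated by the $\Sigma^\infty_+G/H$, and $\mathrm{Map}(\Sigma^\infty_+G/H,Y)\simeq\mathrm{Map}(\mathbb S,\mathrm{res}_HY)$. Representation spheres are invertible.

**(E3)** Put $V_{-1}=0$. The functors $S^{-V_n}\wedge\Sigma^\infty(-)$ identify $\mathrm{Sp}(G)$ with the Ind-completion of the Spanier–Whitehead category. The latter is the colimit of copies of finite based $G$-spaces along the functors $S^{V_{n+1}-V_n}\wedge-$. See also [GM, Appendix C].

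**(E4)** On all orthogonal $G$-spectra, $\pi_*^G$ takes wedges to sums and pushouts along h-cofibrations to Mayer–Vietoris sequences. The functors $\Sigma$ and $\Omega$ shift $\pi^G_*$, and the unit and counit of their adjunction are $\pi_*^G$-isomorphisms.

### Localizations

All our localizations may equally be formed from the underlying unenriched categories [HA, 1.3.4.7]. We also use the following [Ci, §§7.5, 7.7].

**(C)** Take a Brown category of cofibrant objects with coproducts that preserve cofibrations and weak equivalences. Its localization is cocomplete. Coproducts and pushouts along cofibrations remain colimits there, and a functor out of the localization is cocontinuous if and only if it preserves these.

This applies to orthogonal $G$-spaces and $G$-spectra, with h-cofibrations and global equivalences. Mapping cylinders give the factorizations. For spectra the remaining axioms follow from (E4), which also covers equivariant equivalences. For spaces, fixed points preserve coproducts, h-cofibrations and pushouts along them [S1, B.1]. This gives the axioms, and shows that each $\Phi_K\psi^*$ is cocontinuous on $\mathcal S_{gl}(G)$.

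### Representation stability

We prove $\mathcal S\simeq\mathcal P_{\mathrm{Orb}}$ in §4. By (P3), every Orb-cocomplete $\mathcal C$ then has a unique Orb-bilinear *tensoring* $\mathcal S\times\mathcal C\to\mathcal C$ with $1\otimes-=\mathrm{id}$.

We call $\mathcal C$ *representation stable* if its fibres are pointed and, for every $G$-representation $V$, the functor
$$S^V\wedge c:=\operatorname{cofib}\bigl(\{\infty\}\otimes c\to S^V\otimes c\bigr)$$
is an autoequivalence of $\mathcal C(G)$. This is the based tensoring of [BL], since $S^V$ is the cofibre of $\{\infty\}_+\to S^V_+$. Taking $V=\mathbb R$ shows that the fibres of such a $\mathcal C$ are stable.

## 3. Lax sections

Let $\int\mathcal C\to T^{op}$ be the cocartesian unstraightening of $\mathcal C$, and put
$$\mathcal C^{lax}(G)=\mathrm{Fun}_{/T^{op}}\bigl((T_{/G})^{op},\textstyle\int\mathcal C\bigr).$$
An object is a family $Z_\phi\in\mathcal C(H)$, indexed by $\phi\colon H\to G$, with coherent maps $\alpha^*Z_\phi\to Z_{\phi\alpha}$. It is *strict* if these maps are invertible. Precomposition makes $\mathcal C^{lax}$ a global category. We need three standard properties of sections.

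**(L1)** A functor $\int\mathcal C\to\int\mathcal D$ over $T^{op}$ induces a global functor $\mathcal C^{lax}\to\mathcal D^{lax}$ by postcomposition, *even if it does not preserve cocartesian edges*. The same holds for natural transformations. We use the same letter for the induced functor.

**(L2)** By the Yoneda lemma, the strict sections form a copy of $\mathcal C$. This gives a fully faithful global functor
$$j\colon\mathcal C\to\mathcal C^{lax},\qquad jX=(\phi^*X)_\phi,$$
natural for global functors.

**(L3)** $\mathrm{Map}(Z,W)$ is naturally the limit of the spaces $\mathrm{Map}(\alpha^*Z_\phi,W_{\phi\alpha})$ over the twisted arrow category [GHN, 5.1]. If $\mathcal C$ is fibrewise cocomplete, then so is $\mathcal C^{lax}$, with componentwise colimits. If $\mathcal C$ is also fibrewise stable, so is $\mathcal C^{lax}$.

Let $\widehat{\mathcal P}$ be the version of $\mathcal P$ with large spaces. An object $c\in\mathcal C(e)$ corepresents a functor on $\int\mathcal C$. Composing strict sections with it gives a global functor
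$$\Gamma_c\colon\mathcal C\to\widehat{\mathcal P},\qquad(\Gamma_cX)(\psi\colon K\to G)=\mathrm{Map}_{\mathcal C(K)}(c|_K,\psi^*X).$$

## 4. Spaces

**Lemma 4.1.** *Let $\gamma\colon\mathcal M\to\mathcal M[W^{-1}]$ be a localization and $A_0\leftarrow A_1\leftarrow\cdots$ a tower of maps in $W$. If $\Pi=\operatorname{colim}_n\mathrm{Map}_{\mathcal M}(A_n,-)$ inverts $W$, then $\gamma$ induces an equivalence $\Pi\simeq\mathrm{Map}(\gamma A_0,\gamma-)$.*

*Proof.* Work with functors to large spaces. The left Kan extension $\gamma_!$ preserves colimits and corepresentable functors. So the unit $\Pi\to\gamma^*\gamma_!\Pi$ is the map
$$\Pi\to\operatorname{colim}_n\mathrm{Map}(\gamma A_n,\gamma-)\simeq\mathrm{Map}(\gamma A_0,\gamma-).$$
It is invertible because $\Pi$ lies in the image of the fully faithful functor $\gamma^*$. ∎

For $\phi\colon H\to G$ and a faithful $H$-representation $V$, put
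$$E_V=\mathbf L(V,-),\qquad L_{\phi,V}=G\times_HE_V,\qquad\eta\colon E_V\to\phi^*L_{\phi,V},\quad x\mapsto[1,x].$$
Here $\mathbf L$ denotes linear isometric embeddings. The space of equivariant embeddings of a representation into a complete universe is weakly contractible [S1, 1.1.21]. Hence $E_V\to1$ is a global equivalence of orthogonal $H$-spaces.

**Lemma 4.2.** *For every $K$, the map*
$$\theta_K\colon\operatorname*{colim}_{\alpha\in T(K,H)}\Phi_K(\alpha^*E_V)\longrightarrow\operatorname*{colim}_{\psi\in T(K,G)}\Phi_K(\psi^*L_{\phi,V})$$
*induced by $\eta$ and $\alpha\mapsto\phi\alpha$ is an equivalence.*

*Proof.* Let $M$ be a compact smooth $(K\times G)$-manifold on which $G$ acts freely. Write $M^\psi$ for the fixed points of the graph of $\psi$. Then
$$\operatorname*{colim}_{\psi\in T(K,G)}M^\psi\simeq\coprod_{[\psi]}(M^\psi)_{hC(\psi)}\xrightarrow{\ \simeq\ }\coprod_{[\psi]}M^\psi/C(\psi)\xrightarrow{\ \cong\ }(M/G)^K.$$
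The middle map is an equivalence because $C(\psi)$ acts freely on the manifold $M^\psi$. The last is the standard decomposition of the fixed points of a free quotient [S1, B.17].

Now let $W$ be a $K$-representation. Apply this to the $H$-free manifold $E_V(W)$ and to the $G$-free manifold $G\times_HE_V(W)$. Both have quotient $E_V(W)/H$, compatibly with $\eta$. By two-out-of-three,
$$\operatorname{colim}_\alpha E_V(W)^\alpha\to\operatorname{colim}_\psi L_{\phi,V}(W)^\psi$$
is an equivalence. Pass to the colimit over an exhaustive sequence of $W$'s. ∎

Choose any exhaustive sequence $(V_n)$ for $H$, and write $E=E_{V_0}$ and $L_\phi=L_{\phi,V_0}$.

**Lemma 4.3.** *The maps $L_{\phi,V_{n+1}}\to L_{\phi,V_n}$ are global equivalences. For $X\in\mathcal S_{gl}(G)$, the map $\eta$ induces natural equivalences*
$$\mathrm{Map}(L_\phi,X)\simeq\mathrm{Map}(E,\phi^*X)\simeq\Phi_H(\phi^*X).$$

*Proof.* The map $\theta_K$ is natural in $V$, and $E_{V_{n+1}}\to E_{V_n}$ is a global equivalence. So $L_{\phi,V_{n+1}}\to L_{\phi,V_n}$ induces an equivalence on the targets of $\theta_K$. Taking fibres over $\psi\in T(K,G)$ gives the first claim.

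The topological mapping spaces satisfy
$$\mathrm{map}_G(L_{\phi,V_n},X)\cong\mathrm{map}_H(E_{V_n},\phi^*X)\cong(\phi^*X)(V_n)^H.$$
Their homotopy colimit is $\Phi_H(\phi^*X)$. Apply Lemma 4.1 to the towers $(L_{\phi,V_n})$ and $(E_{V_n})$. ∎

**Proposition 4.4.** *The global functor $\Gamma=\Gamma_1$ is an equivalence $\mathcal S_{gl}\simeq\mathcal P$.*

*Proof.* It suffices to work at a fixed $G$. Since $E\simeq1$, Lemma 4.3 gives
$$(\Gamma X)(\phi)\simeq\Phi_H(\phi^*X)\simeq\mathrm{Map}(L_\phi,X).$$
By the first description, $\Gamma$ takes values in $\mathcal P(G)$ and is conservative and cocontinuous. By the second, and cocompleteness, it has a left adjoint sending $\phi_!1$ to $L_\phi$. The unit $\theta\colon\phi_!1\to\Gamma L_\phi$ is adjoint to
$$1\simeq\Gamma E\xrightarrow{\ \Gamma\eta\ }\phi^*\Gamma L_\phi.$$
It suffices to show that $\theta$ is invertible. Indeed, the unit is then invertible everywhere by cocontinuity, and the counit is invertible by conservativity.

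An orthogonal $G$-space $X$ is a topological functor on $\mathbb BG$. By the Yoneda lemma, the section $jX$ is the global functor $X^\flat\colon T(-,G)=(\mathbb BG)^\flat\to\mathcal S_{gl}$. Its component at $K$ is the point-set functor $\psi\mapsto\psi^*X$. Likewise, $j\eta$ is the point-set transformation $\eta^\flat\colon E^\flat\to L_\phi^\flat\circ\phi^\flat$.

Under $\mathcal P(G)\simeq\mathrm{PSh}(T)_{/G}$, the value at $K$ of a presheaf on $T_{/G}$ is its colimit over $T(K,G)$. Hence the value of $\theta$ at $K$ is the map
$$\operatorname*{colim}_{\alpha\in T(K,H)}\mathrm{Map}(1,\alpha^*E)\to\operatorname*{colim}_{\psi\in T(K,G)}\mathrm{Map}(1,\psi^*L_\phi)$$
induced by $\eta$ and $\phi$. Since $\mathrm{Map}(1,-)\simeq\Phi_K$ on $\mathcal S_{gl}(K)$, this is the equivalence $\theta_K$ of Lemma 4.2. We need no naturality in $K$ for this last identification, because $\theta$ is already a map of presheaves. ∎

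Let $\iota\colon\mathcal S\to\mathcal S_{gl}$ be induced by constant orthogonal spaces. We have $\Phi_K(\psi^*\iota Y)\simeq Y^{\psi(K)}$. So $\iota$ is well defined and fibrewise cocontinuous, and it preserves finite products.

**Proposition 4.5.** *The functor $\Gamma\iota$ is an equivalence $\mathcal S\simeq\mathcal P_{\mathrm{Orb}}$.*

*Proof.* Let $\phi\colon H\subset G$ be a subgroup inclusion, and use an exhaustive sequence for $G$. The projections $L_{\phi,V_n}\cong G/H\times E_{V_n}\to\iota(G/H)$ are global equivalences. Thus $\Gamma\iota(G/H)\simeq\phi_!1$, and Lemma 4.3 gives
$$\mathrm{Map}(\iota(G/H),X)\simeq\operatorname{hocolim}_nX(V_n)^H.\tag{1}$$
Under (1), the map $\mathrm{Map}(G/H,Y)\to\mathrm{Map}(\iota(G/H),\iota Y)$ is the identity of $Y^H$. Since orbits generate, $\iota$ is fully faithful, and the image of $\Gamma\iota$ is generated under colimits by these $\phi_!1$. ∎

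With (P2), this proves **part 1 of the Theorem**.

Point-set products compute products in $\mathcal U$, because each $\Phi_K$ preserves them. The product is $I$-bilinear: colimits of presheaves are universal, and the projection formula is the pasting law for pullbacks. So $\mathcal U$ with its product is the unit algebra of $\mathbb V_I$.

## 5. Elementary properties of spectra

Write $\sigma$ for the suspension spectrum of an orthogonal space, $(\sigma X)(V)=S^V\wedge X(V)_+$. Its point-set right adjoint is $Y\mapsto(V\mapsto\Omega^VY(V))$. We also write $\sigma=\Sigma^\infty_+\colon\mathcal S\to\mathrm{Sp}$.

Let $uX$ be the $G$-space $\operatorname{tel}_nX(V_n)$. Cofinality of the diagonal gives, for $H\subset G$,
$$\pi_k^H(\sigma X)\cong\operatorname*{colim}_{m,n}\,[S^{V_m+k},S^{V_m}\wedge X(V_n)_+]^H\cong\pi_k^H(\Sigma^\infty_+uX).\tag{2}$$
The functor $u$ takes global equivalences to equivariant ones. Applying (2) after every restriction shows that $\sigma$ preserves global equivalences. By (C), it induces a fibrewise cocontinuous global functor $\sigma\colon\mathcal S_{gl}\to\mathrm{Sp}_{gl}$.

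By (E2), equivariant equivalences between cofibrant spectra are global equivalences. So the inclusion of cofibrant spectra induces a global functor $\iota\colon\mathrm{Sp}\to\mathrm{Sp}_{gl}$, with $\iota\sigma\simeq\sigma\iota$.

**Lemma 5.1.** *Both functors $\iota$ are fully faithful and have fibrewise right adjoints $r$. The functor $r\colon\mathrm{Sp}_{gl}(G)\to\mathrm{Sp}(G)$ is cocontinuous, and the mate $\sigma r\to r\sigma$ is invertible.*

*Proof.* For spaces, use Proposition 4.5 and the adjoint functor theorem.

For spectra, let $r$ be the further localization at the equivariant equivalences. It is cocontinuous by (C), and $r\iota\simeq\mathrm{id}$. Functorial cofibrant replacement gives $\epsilon\colon\iota r\to\mathrm{id}$ with $r\epsilon$ and $\epsilon\iota$ invertible. So $\iota$ is fully faithful with right adjoint $r$, by the dual of [HTT, 5.2.7.4].

The mate at $X$ is $r\sigma$ applied to the counit $\iota rX\to X$. This counit is inverted by every $\mathrm{Map}(\iota(G/H),-)$. By (1) it is inverted by $u$, and then by (2) it is inverted by $r\sigma$. ∎

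**Lemma 5.2.** *In both cases of the Theorem, $\mathcal R$ has stable presentable fibres and cocontinuous restrictions. The image of $\sigma$ generates each fibre under colimits and desuspensions. For $\phi\colon H\to G$ in $I$, the canonical map*
$$\mathrm{Map}(\sigma\phi_!1,Y)\to\mathrm{Map}(\sigma1,\phi^*Y)\tag{3}$$
*is an equivalence.*

*Proof.* The equivariant case is (E2). In the global case, (C) and (E4) show that the fibres are cocomplete and stable, and that the restrictions are cocontinuous. We have
$$\mathrm{map}_G(\sigma L_{\phi,V_n},Y)\cong\mathrm{map}_H(\sigma E_{V_n},\phi^*Y)\cong\bigl(\Omega^{V_n}(\phi^*Y)(V_n)\bigr)^H.$$
The homotopy colimit is naturally a loop space with homotopy groups $\pi_k^H(\phi^*Y)$, so it inverts global equivalences. Lemma 4.1, applied to both towers, gives (3) and shows that $\sigma L_\phi$ corepresents $\pi_0^H\phi^*$.

These functors preserve sums, and together with their shifts they detect zero objects. So the $\sigma L_\phi$ form a set of compact generators, as also shown in [S3, A.19]. ∎

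We say that a statement is *checked on generators* if it holds on the image of $\sigma$ and is preserved by colimits and desuspensions.

### Smash products

On $\mathrm{Sp}$ the smash product is derived using cofibrant spectra, and $\sigma\colon\mathcal S\to\mathrm{Sp}$ is symmetric monoidal.

On $\mathrm{Sp}_{gl}$ it is derived using *flat* orthogonal $G$-spectra. We quote their standard properties [S1, §3.5; BDS]:

* They are closed under restriction and smash product.
* Smashing with a flat spectrum preserves equivariant equivalences, and hence global ones.
* They include the cofibrant spectra, and all cell complexes built from the semifree spectra in level $V$ on cofibrations of based $(O(V)\times G)$-spaces.

The small object argument gives functorial flat resolutions that are levelwise $(O(V)\times G)$-equivalences. So the smash product descends to $\mathrm{Sp}_{gl}$, and $\iota\colon\mathrm{Sp}\to\mathrm{Sp}_{gl}$ is symmetric monoidal. By (C), the smash product is fibrewise cocontinuous in each variable.

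In both cases there is an equivalence of global bifunctors
$$\sigma X\wedge\sigma Y\simeq\sigma(X\times Y).\tag{4}$$
In the global case, use the natural isomorphism $\sigma X\wedge\sigma Y\cong\sigma(X\boxtimes Y)$ [S1, 4.1.18] and the natural global equivalence $X\boxtimes Y\to X\times Y$ [Ba, 3.9]. We apply these on the global subcategory of orthogonal $G$-spaces with flat suspension spectrum. This subcategory has the same localization: the small object argument resolves every $X$ by cells $L_{\phi,V}\times D^n$, and $\sigma L_{\phi,V}$ is semifree on $(O(V)\times G)_+\wedge_HS^V$.

**Proposition 5.3.**

1. *$\mathcal R$ is $I$-presentable and $\sigma$ is $I$-cocontinuous.*
2. *Let $\mathcal C$ be $I$-cocomplete with stable fibres. A fibrewise cocontinuous $F\colon\mathcal R\to\mathcal C$ is $I$-cocontinuous if $F\sigma$ is.*
3. *The smash product makes $\mathcal R$ a commutative algebra in $\mathbb V_I$.*
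4. *Every $\mathcal R$-module in $\mathbb V_I$, including $\mathcal R$ itself, is representation stable.*

*Proof.* (1) For $\phi\in I$, consider the map
$$\mathrm{Map}(\sigma\phi_!X,Y)\to\mathrm{Map}(\sigma X,\phi^*Y).$$
It is invertible for $X=\chi_!1$ with $\chi\in I$, by (3) for $\chi$ and for $\phi\chi$. Hence it is invertible for all $X\in\mathcal U(H)$. Corepresentability of $\mathrm{Map}(Z,\phi^*-)$ is now checked on generators. So $\phi_!$ exists on $\mathcal R$ and commutes with $\sigma$. Equivalently, the fibrewise right adjoints $\omega$ of $\sigma$ commute with restriction along maps in $I$.

Take a pullback $P$ as in (P1), written as the colimit of a diagram $(H_i)$ in $I_{/K}$. The adjunctions $\sigma\dashv\omega$ at the $H_i$ pass to the limit, with $\omega$ computed componentwise. Thus $\omega$ commutes with $\phi'^*$, which says that $\sigma$ commutes with $\phi'_!$.

By pasting of mates, the map $\phi'_!\psi'^*\to\psi^*\phi_!$ at $\sigma X$ is $\sigma$ of the corresponding equivalence in $\mathcal U$. Both sides are cocontinuous functors between stable categories, so the map is invertible everywhere.

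(2) At $\sigma X$, the mate $\phi_!F\to F\phi_!$ is the mate for $F\sigma$. So its invertibility is checked on generators.

(3) Likewise, the projection formula is checked on generators in both variables. There it follows from (4), part (1), and $I$-bilinearity of the product.

(4) The fibres of a module are modules over stable presentable categories, so they are pointed. By uniqueness, the tensoring is the restriction of the action along $\mathcal S\to\mathcal U\to\mathcal R$. So $S^V\wedge-$ is the action of the invertible object $\Sigma^\infty S^V$. ∎

## 6. Equivariant spectra

**Proposition 6.1.** *If $\mathcal C$ is Orb-cocomplete and representation stable, then evaluation at $\mathbb S$ is an equivalence $\mathrm{Map}_{\mathbb V_{\mathrm{Orb}}}(\mathrm{Sp},\mathcal C)\to\mathcal C(e)^\simeq$.*

*Proof.* Let $\mathbb W$ be the category of functors from $T^{op}$ to cocomplete categories and cocontinuous functors, with the pointwise tensor product. The forgetful functor $\mathbb V_{\mathrm{Orb}}\to\mathbb W$ is lax symmetric monoidal, since multilinear functors are fibrewise multilinear. It therefore lifts to $\mathrm{Mod}_{\mathcal S}(\mathbb W)$. The resulting module structure on $\mathrm{Sp}$ is the usual one, because $\sigma$ is a map of algebras in $\mathbb V_{\mathrm{Orb}}$.

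We claim that $\mathcal C\to\mathrm{Sp}\otimes_{\mathcal S}\mathcal C$ is an equivalence in $\mathbb W$. This can be checked at each $G$. By (E3), the $\mathcal S(G)$-module $\mathrm{Sp}(G)$ is the sequential colimit of copies of $\mathcal S(G)_*=\mathrm{Spc}_*\otimes\mathcal S(G)$ along representation spheres. This holds among all cocomplete categories, since cocontinuous functors out of $\mathrm{Ind}(\mathcal A)$ are right exact functors out of $\mathcal A$.

Since $\mathcal C(G)$ is pointed, $\mathrm{Spc}_*\otimes\mathcal C(G)\simeq\mathcal C(G)$. Hence $\mathrm{Sp}(G)\otimes_{\mathcal S(G)}\mathcal C(G)$ is a sequential colimit of copies of $\mathcal C(G)$ along equivalences. This proves the claim.

The claim also applies to $\mathcal C=\mathrm{Sp}$. So $\mathrm{Sp}\otimes_{\mathcal S}-$ is a localization [HA, 4.8.2.4], and $\mathcal C$ is local. The second map in
$$\mathrm{Map}_{\mathbb V_{\mathrm{Orb}}}(\mathrm{Sp},\mathcal C)\to\mathrm{Map}_{\mathcal S}(\mathrm{Sp},\mathcal C)\to\mathrm{Map}_{\mathcal S}(\mathcal S,\mathcal C)=\mathcal C(e)^\simeq$$
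is therefore an equivalence.

An $\mathcal S$-linear $F$ satisfies $F\sigma\simeq-\otimes F(\mathbb S)$, so it is Orb-cocontinuous by Proposition 5.3(2). Forgetting the linear structure is thus a retraction of the first map over $\mathcal C(e)^\simeq$. The composite is a retract of an equivalence, hence an equivalence. ∎

## 7. Global spectra

The right adjoints $r$ do not commute with all restrictions. They do assemble into a right adjoint of $\int\iota$ relative to $T^{op}$, by the dual of [HA, 7.3.2.6]. By (L1) we obtain a *global* adjunction $\iota\dashv r$ on lax sections.

For both spaces and spectra, define the global functor
$$R=rj,\qquad RX=(r\phi^*X)_\phi.$$
It records all the underlying equivariant objects of $X$. The counit gives a transformation $\epsilon\colon\iota R\to j$. Applying Lemma 5.1 componentwise gives equivalences of global functors
$$R\iota\simeq j,\qquad\sigma R\simeq R\sigma.\tag{5}$$
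The second is a mate, so it identifies $\sigma\epsilon$ with $\epsilon\sigma$.

Fix a Glo-cocomplete $\mathcal C$ with stable fibres. Given $F\colon\mathrm{Sp}\to\mathcal C$, we will extend $F$ to a global spectrum $X$ by reflecting the lax section $FRX$ into the strict ones.

Call a map $Z\to Z'$ in $\mathcal C^{lax}(G)$ a *local equivalence* if
$$\mathrm{Map}(\psi^*Z',jd)\to\mathrm{Map}(\psi^*Z,jd)$$
is an equivalence for all $\psi\colon K\to G$ and $d\in\mathcal C(K)$. Local equivalences are closed under restriction, colimits and desuspension.

Let $\mathcal C^{ref}\subset\mathcal C^{lax}$ be the full global subcategory of sections that admit a local equivalence to a strict section. Such a map is a reflection onto $\mathcal C$, and it remains one after restriction. So $j\colon\mathcal C\to\mathcal C^{ref}$ has fibrewise left adjoints that commute with restriction. They form a global left adjoint [MW1, 3.2.9]
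$$\ell\colon\mathcal C^{ref}\to\mathcal C.$$

Each $\mathcal C^{ref}(G)$ is closed under desuspension. It is also closed under colimits, because $\operatorname{colim}Z_i\to\operatorname{colim}j\ell Z_i\simeq j\operatorname{colim}\ell Z_i$ is a local equivalence.

The key lemma concerns only spaces.

**Lemma 7.1.** *If $A\colon\mathcal S_{gl}\to\mathcal C$ is Glo-cocontinuous, then $A\epsilon\colon A\iota RX\to jAX$ is a local equivalence for every $X\in\mathcal S_{gl}(G)$.*

*Proof.* The restrictions of this map are maps of the same form. So it suffices to test against $jd$ for $d\in\mathcal C(G)$.

*Reduction to presheaves.* Put $c=A(1)$. The effect of $\int A$ on mapping spaces is a global transformation $\Gamma_1\to\Gamma_cA$. It induces maps
$$\mathrm{Map}(AY,d')\to\mathrm{Map}(\Gamma_1Y,\Gamma_cd')$$
in each fibre. For $Y=\phi_!1$ this is an equivalence, both sides being $\mathrm{Map}(c|_H,\phi^*d')$. By taking colimits, it is an equivalence for all $Y$. By (L3) we obtain
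$$\mathrm{Map}(AZ,jd)\simeq\mathrm{Map}(\Gamma_1Z,j\Gamma_cd),$$
naturally in $Z\in\mathcal S_{gl}^{lax}(G)$. So it suffices to show that $\mathrm{Map}(-,W)$ inverts $\Gamma_1\epsilon$ for every strict $W\in\widehat{\mathcal P}^{lax}(G)$.

*The case of presheaves.* Put $B=T_{/G}$. Lax sections of a diagram of presheaf categories are presheaves on the Grothendieck construction [GHN, 7.3]. Thus $\widehat{\mathcal P}^{lax}(G)$ is the category of large presheaves on the arrow category $\mathrm{Ar}(B)$, via
$$Z\bigl(K\xrightarrow{\alpha}H\xrightarrow{\phi}G\bigr)=Z_\phi(\alpha).$$
The identity-arrow functor $\delta\colon B\to\mathrm{Ar}(B)$ is left adjoint to the source functor $s$. Hence $\delta^*\dashv s^*$. A strict $W$ inverts the counit $\delta s\to\mathrm{id}$, so $W\simeq s^*\delta^*W$. Therefore
$$\mathrm{Map}(Z,W)\simeq\mathrm{Map}(\delta^*Z,\delta^*W).$$
Finally, the value of $\delta^*\Gamma_1\epsilon$ at $\phi$ is the map
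$$\mathrm{Map}(1,\iota r\phi^*X)\to\mathrm{Map}(1,\phi^*X).$$
This is an equivalence because $1=\iota1$ and $\iota$ is fully faithful. ∎

By Proposition 5.3(2) and $\iota\sigma\simeq\sigma\iota$, the functor $\iota\colon\mathrm{Sp}\to\mathrm{Sp}_{gl}$ is Orb-cocontinuous.

**Proposition 7.2.** *Restriction along $\iota$ is an equivalence*
$$\mathrm{Map}_{\mathbb V_{\mathrm{Glo}}}(\mathrm{Sp}_{gl},\mathcal C)\to\mathrm{Map}_{\mathbb V_{\mathrm{Orb}}}(\mathrm{Sp},\mathcal C),$$
*with inverse $F\mapsto\ell FR$.*

*Proof.* Let $F\colon\mathrm{Sp}\to\mathcal C$ be Orb-cocontinuous. The global functor $FR\colon\mathrm{Sp}_{gl}\to\mathcal C^{lax}$ is fibrewise cocontinuous, because its components $Fr\phi^*$ are.

By part 1 of the Theorem, $F\sigma\simeq A\iota$ for a Glo-cocontinuous $A\colon\mathcal S_{gl}\to\mathcal C$. By (5) and Lemma 7.1, we have a natural local equivalence
$$FR\sigma\simeq F\sigma R\simeq A\iota R\longrightarrow jA.$$
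So $FR$ takes the generators, and hence all objects, into $\mathcal C^{ref}$. The global functor $\ell FR$ is thus defined and fibrewise cocontinuous. It satisfies $\ell FR\sigma\simeq A$, so it is Glo-cocontinuous by Proposition 5.3(2). By (5),
$$\ell FR\iota\simeq\ell Fj\simeq\ell jF\simeq F,$$
naturally in $F$.

Conversely, let $F'\colon\mathrm{Sp}_{gl}\to\mathcal C$ be Glo-cocontinuous, and consider $F'\epsilon\colon F'\iota R\to jF'$. By (5), its value at $\sigma X$ is the map of Lemma 7.1 for $A=F'\sigma$. So it is a local equivalence on generators, and hence everywhere. Applying $\ell$ gives $\ell(F'\iota)R\simeq F'$, naturally in $F'$. ∎

## 8. End of the proof

**Part 2.** By Proposition 5.3, $\mathcal R$ is $I$-presentable and representation stable. Let $\mathcal C$ be representation stable and $I$-cocomplete. Propositions 6.1 and 7.2 show that evaluation gives
$$\mathrm{Map}_{\mathbb V_I}(\mathcal R,\mathcal C)\simeq\mathcal C(e)^\simeq.$$

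For a small global category $\mathcal K$, the global category $\underline{\mathrm{Fun}}(\mathcal K,\mathcal C)$ is $I$-cocomplete and pointed. Its tensoring is pointwise, by uniqueness. So $S^V$ acts by postcomposition with the equivalences $S^{\phi^*V}\wedge-$, and $\underline{\mathrm{Fun}}(\mathcal K,\mathcal C)$ is representation stable. Hence
$$\mathrm{Map}\bigl(\mathcal K,\underline{\mathrm{Fun}}^I(\mathcal R,\mathcal C)\bigr)\simeq\mathrm{Map}_{\mathbb V_I}\bigl(\mathcal R,\underline{\mathrm{Fun}}(\mathcal K,\mathcal C)\bigr)\simeq\mathrm{Map}(\mathcal K,\mathcal C).$$
Taking $\mathcal K=T(-,G)\times[n]$ for all $G$ and $n$ proves part 2.

**Part 3.** For any $\mathcal C\in\mathbb V_I$, the module $\mathcal R\otimes\mathcal C$ is representation stable by Proposition 5.3(4). For representation stable $\mathcal D$, part 2 gives
$$\mathrm{Map}_{\mathbb V_I}(\mathcal R\otimes\mathcal C,\mathcal D)\simeq\mathrm{Map}_{\mathbb V_I}\bigl(\mathcal C,\underline{\mathrm{Fun}}^I(\mathcal R,\mathcal D)\bigr)\simeq\mathrm{Map}_{\mathbb V_I}(\mathcal C,\mathcal D).$$
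So $\mathcal C\to\mathcal R\otimes\mathcal C$ is a reflection onto the representation stable objects. It is invertible exactly when $\mathcal C$ is representation stable. Thus $\mathcal R$ is idempotent and has the stated modules.

An idempotent object has a unique commutative algebra structure with the given unit [HA, 4.8.2.9]. By Proposition 5.3(3), this structure is the smash product.

Finally, let $\mathcal A$ be a representation stable commutative algebra. Algebra maps $\mathcal R\to\mathcal A$ are the same as $\mathcal A$-algebra maps $\mathcal R\otimes\mathcal A\to\mathcal A$. Since $\mathcal A\to\mathcal R\otimes\mathcal A$ is an equivalence, these form a contractible space. ∎

## References

Result numbers are taken from the citations in [BL] or from memory.

* [Ba] M. Barrero, *Operads in unstable global homotopy theory*.
* [BDS] M. Brun, B. Dundas, M. Stolz, *Equivariant structure on smash powers*.
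* [BL] E. Brink, T. Lenz, *Global ∞-categories and global Thom spectra*, arXiv, August 2026.
* [Ci] D.-C. Cisinski, *Higher categories and homotopical algebra*.
* [CLL1] B. Cnossen, T. Lenz, S. Linskens, *Parametrized stability and the universal property of global spectra*.
* [CLL2] B. Cnossen, T. Lenz, S. Linskens, *Partial parametrized presentability and the universal property of equivariant spectra*.
* [DHLPS] D. Degrijse, M. Hausmann, W. Lück, I. Patchkoria, S. Schwede, *Proper equivariant stable homotopy theory*.
* [El] A. Elmendorf, *Systems of fixed point sets*.
* [GHN] D. Gepner, R. Haugseng, T. Nikolaus, *Lax colimits and free fibrations in ∞-categories*.
* [GM] D. Gepner, L. Meier, *On equivariant topological modular forms*.
* [HA] J. Lurie, *Higher algebra*.
* [HTT] J. Lurie, *Higher topos theory*.
* [Kö] A. Körschgen, *A comparison of two models of orbispaces*.
* [Li] S. Linskens, *Globalizing and stabilizing global ∞-categories*.
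* [LNP] S. Linskens, D. Nardin, L. Pol, *Global homotopy theory via partially lax limits*.
* [MM] M. Mandell, J. P. May, *Equivariant orthogonal spectra and S-modules*.
* [MW1] L. Martini, S. Wolf, *Colimits and cocompletions in internal higher category theory*.
* [MW2] L. Martini, S. Wolf, *Presentability and topoi in internal higher category theory*.
* [S1] S. Schwede, *Global homotopy theory*.
* [S2] S. Schwede, *Orbispaces, orthogonal spaces, and the universal compact Lie group*.
* [S3] S. Schwede, *Global stable splittings of Stiefel manifolds*.
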